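\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath, amssymb, amsfonts, amsthm, dsfont}
\usepackage{mathtools}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Optimal Exact Channel Simulation Under Campbell Cost in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
We study the computation needed to simulate $n$ uses of a memoryless channel with common randomness. For channels such as the binary symmetric and Gaussian channels, the known schemes that come within a constant of the optimal communication cost take exponential time. We show that this is unnecessary under Campbell's exponential cost. For every exponent $t>0$, we give an exact scheme that runs in expected time $n^{1+o(1)}$ and whose cost exceeds the minimum over all codes by $o(1)$ bits for the whole block. The result covers the Gaussian channel and every nontrivial finite-input channel with a positive transition density, among others. For non-lattice channels, we also determine the minimum as $nI_{1+t}+\frac12\log(2\pi nV)+c(t)+o(1)$, where $I_{1+t}$ is Sibson's information and $c(t)$ is explicit. The same sampler gives fixed-length codes, at rates above the mutual information, whose exponentially small error is optimal up to a factor $1+o(1)$.
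\end{abstract}

\section{Introduction}

In channel simulation, a sender who observes $X$ describes to a receiver an output $Y$ that follows a prescribed channel $W(\cdot|X)$. The two parties share randomness, and the goal is to keep the description short \cite{bennett,harsha,ligamal}. The problem underlies methods for learned compression and for compressing private data \cite{limono,survey}.

The communication needed is now known up to an additive constant \cite{fhal,liconst}. The schemes that attain it, however, select the output from a list of independent proposals, and for $n$ channel uses that list is exponentially long. Cutting the block into short pieces makes the search feasible, but then every piece pays its own overhead. Schemes built on polar codes are fast and attain the mutual information rate \cite{polarsim,zhaoli}, but their guarantees are far from an additive constant. Whether one scheme can be both fast and optimal is a basic question of the area.

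We answer this question for Campbell's cost \cite{campbell}, the criterion that governs buffer overflow \cite{humblet} and that was brought to exact sampling in \cite{hill,fanwagner}. The reason a fast scheme exists can be seen on the binary symmetric channel with crossover probability $p<1/2$. To minimize the expected length, one must cover almost every input by a Hamming ball of radius about $np$, using almost no more balls than volume requires. Campbell's cost is instead dominated by outputs with about $n\tilde p$ flips, for some $\tilde p<p$. Such outputs have probability about $2^{-nD(\tilde p\|p)}$, so the balls that produce them need to cover only this fraction of the inputs. Their centers then form a code of rate $1-h_2(\tilde p)-D(\tilde p\|p)$, where $h_2$ is the binary entropy. This is strictly below the capacity $1-h_2(\tilde p)$. The part of the problem that matters is therefore a packing problem with a constant gap to capacity, and the sender can solve it by running a channel decoder.

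Two things remain. The decoder sometimes fails, with a probability that we cannot compute, and yet the output must be exact. Also, a fixed code must carry nearly optimal codeword lengths, although these lengths depend on the codewords. We handle the first by letting the sender simulate the decoder's failure privately, and the second by building codebooks from permutations of a few words.

\noindent\emph{Notations.} Logarithms $\log$ are in base $2$. Bold letters denote $n$-tuples, and $\varphi$ is the standard normal density. The letters $c$ and $C$ denote positive constants that depend only on the source, the channel and $t$, and that may change from line to line. Asymptotic statements refer to $n\to\infty$.

\section{Problem Formulation}

Let $P_{XY}=P_XW$ be a distribution on a product of Polish spaces, with $P_{XY}\ll P_X\times P_Y$. The sender observes $\bX\sim P_X^{\otimes n}$. Both parties observe common randomness $Z$, which is arbitrary but independent of $\bX$. The sender, who may also randomize privately, chooses a message from a countable set that may depend on $Z$. The receiver computes $\widehat\bY$ from the message and $Z$.

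A code is \emph{exact} if $(\bX,\widehat\bY)\sim P_{XY}^{\otimes n}$. Suppose that the messages form a uniquely decodable binary code for each $Z$, and let $\ell$ be the length of the message sent. For $t>0$, the Campbell cost is
\[
L_n(t)=\frac1t\log\E\big[2^{t\ell}\big],
\]
and $L_n^*(t)$ is its infimum over exact codes. We also consider codes with at most $N$ messages. The error of such a code is the total variation distance between the law of $(\bX,\widehat\bY)$ and $P_{XY}^{\otimes n}$, and $\varepsilon_n^*(N)$ is its infimum. Neither infimum restricts computation.

Fix $t>0$ and put $\beta=1+t$ and $\alpha=1/\beta$. Let $R_0=\dd P_{XY}/\dd(P_X\times P_Y)$. Sibson's information of order $\beta$ \cite{sibson} is
\[
I_\beta=\frac{\beta}{t}\log\E_{P_Y}\|R_0(\cdot,Y)\|_{L^\beta(P_X)}.
\]
When it is finite, let $Q$ be the probability measure with $\dd Q/\dd P_Y\propto\|R_0(\cdot,y)\|_{L^\beta(P_X)}$, and let $R=\dd P_{XY}/\dd(P_X\times Q)$. Then
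\[
\E_{P_X}\big[R(X,y)^\beta\big]=M:=2^{tI_\beta}\geq1\qquad\text{for $Q$-a.e. }y.
\]
Define the tilted measure
\begin{equation}\label{eq:tilt}
\dd\tP=\frac{R^\beta}{M}\dd(P_X\times Q)=\frac{R^t}{M}\dd P_{XY},
\end{equation}
whose $Y$-marginal is $Q$. We write $\tP$ and $\tE$ also for its products. With $\imath=\ln R(X,Y)$, set
\[
r=\tE[\imath],\qquad \mu(y)=\tE[\imath\,|\,Y=y],\qquad V=\tE\big[(\imath-\mu(Y))^2\big],\qquad V'=\Var_Q(\mu(Y)).
\]
We make the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item $I_\beta<\infty$, and $\tE[R^\theta]<\infty$ for some $\theta>0$.
\item $R(X,Y)$ is not $P_{XY}$-a.s.\ equal to a function of $X$ alone.
\item $R(x,y)\leq\bar R(x)$ for a function $\bar R$ with $\E[\bar R(X)]<\infty$.
\end{enumerate}
If the input alphabet is finite, then $R$ is bounded and (A1) and (A3) hold. Assumption (A2) holds whenever $R>0$ and $X,Y$ are dependent. It also holds for the binary erasure channel with uniform input. The Gaussian channel satisfies all three (Remark~\ref{rem:gauss}). Assumption (A3) is used only to bound the running time. Throughout, we discard null sets on which densities are undefined.

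The case $V=0$ is that of a \emph{singular} channel. If $V>0$, the channel is \emph{lattice} when there are $d>0$ and $a(y)\in[0,d)$ with $\imath\in a(Y)+d\mathbb Z$ a.s., and we then take the largest such $d$. Otherwise it is \emph{non-lattice}.

Running time is measured in the idealized model customary for exact variate generation \cite{devroye}. Real arithmetic, comparisons, $\exp$, $\ln$, and samples from $Q$, $P_Y$ and the uniform law cost one unit. So does an evaluation of the single-letter functions $R$, $\bar R$, $\dd P_Y/\dd Q$, $\mu$, $a$ and $\nu(x):=\E_Q[R(x,Y)^\beta]$. There is no unit-cost rounding, and operations on integers and finite fields are charged by the bit. The running time is the expected total work of both parties. It includes building the code and generating the common randomness that is read.

\section{Existing Results and Contribution Summary}

\subsection{Existing Results}

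Hill, Alajaji, and Linder \cite{hill} found the first-order Campbell cost of sampling from $P^{\otimes n}$ with shared samples from $Q^{\otimes n}$. Fan and Wagner \cite{fanwagner} introduced the R\'enyi channel simulation divergence $R_\alpha(P\|Q)$ and showed, by a layered sampler, that it gives the cost within a constant depending on $\alpha$. They also obtained the second-order term $\frac12\log n+O(1)$. Flamich, Hill, Alajaji, and Linder \cite{fhal} proved a constant-gap characterization for general channels in terms of a R\'enyi functional information. These schemes search a list of independent proposals, which takes exponential time on product distributions \cite{goc}.

Fast schemes have been designed for the expected length. Sriramu, Barsz, Polito, and Wagner \cite{polarsim} used polar codes for binary-output channels. Zhao and Li \cite{zhaoli} combined syndrome decoding with rejection sampling for additive noise over finite fields; among earlier schemes, theirs is the closest to ours. Continuous outputs are treated in \cite{rowan1,rowan2}. We know of no earlier polynomial-time scheme for the binary symmetric or Gaussian channel that is within $O(\log n)$ bits of the optimum, under either criterion.

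For fixed-length codes, the meta-converse and the second-order rate are given in \cite{cao}, and finer asymptotics at fixed error for symmetric channels in \cite{lungu}. The error exponent, for worst-case inputs, was determined in \cite{oufkir}; see also \cite{liliyu}. These results do not provide efficient codes.

\subsection{Contributions}

Our main result, Theorem~\ref{thm:campbell}, is an exact code with running time $n^{1+o(1)}$ and
\[
L_n(t)=L_n^*(t)+o(1).
\]
Its expected length is $nI(X;Y)+o(n)$. The proof also shows that $L_n^*(t)=nI_\beta+\frac12\mathds 1(V>0)\log n+O(1)$, and it identifies the constant term for non-lattice channels. Thus the additive gap of \cite{fanwagner,fhal} is closed asymptotically, and it is closed by an efficient code.

Theorem~\ref{thm:fixed} treats non-singular channels and $\ln N=nr+O(1)$. It gives a code with $N$ messages, running time $n^{1+o(1)}$, and error $(1+o(1))\varepsilon_n^*(N)$. For non-lattice channels, it also evaluates $\varepsilon_n^*(N)$ up to a factor $1+o(1)$.

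Both theorems rest on the sampler of Section~\ref{sec:sampler}. Its acceptance functions are the unit layers of \cite{fanwagner}, its codebooks are concatenated codes in the sense of Forney \cite{forney}, and its second step is a form of the acceptance-complement method \cite{devroye}. The converse in Section~\ref{sec:converse} adapts the rearrangement argument of \cite{fhal} to integer lengths. The new idea is that the layers which determine the cost can be decoded rather than searched.

\section{The Width Function Under the Tilted Measure}

Let $R_n(\bx,\by)=\prod_iR(x_i,y_i)$. As in \cite{goc,fhal}, the width function of an output $\by$ is
\[
w_\by(h)=P_X^{\otimes n}\big(R_n(\bX,\by)>h\big),\qquad h\geq0.
\]
It does not change when $\by$ is permuted. In expectations involving $w_\bY$ or related functions, $\bY\sim Q^{\otimes n}$.

Under $\tP$, let $S=\ln R_n(\bX,\bY)$ and $G=S-\alpha E$, where $E$ is an independent standard exponential variable. Given $\bY=\by$, the density of $G$ is
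\[
g_\by(z)=\tE\big[\beta e^{-\beta(S-z)}\mathds 1(S>z)\,\big|\,\bY=\by\big].
\]
The change of measure \eqref{eq:tilt} gives the following identity, which is the conditional form of \cite[Prop.~2]{fanwagner}:
\begin{equation}\label{eq:wg}
w_\by(e^z)=\alpha M^ne^{-\beta z}g_\by(z).
\end{equation}
Since $\tE[R^{-\beta}]\leq1$, assumption (A1) implies that $\imath$ has a finite moment generating function near zero under $\tP$. By Jensen's inequality, so do $\mu(Y)$ and $\imath-\mu(Y)$.

Write $\mu_n(\by)=\sum_i\mu(y_i)$ and $a_n(\by)=\sum_ia(y_i)$. If $V>0$, put $\sigma=\sqrt{nV}$ and
\[
\bar g_\by(z)=\frac1\sigma\,\varphi\Big(\frac{z-\mu_n(\by)}{\sigma}\Big)\,\kappa\big(a_n(\by)-z\big).
\]
Here the factor $\kappa$ equals $1$ in the non-lattice case, and $\kappa(u)=\beta d\sum_{s\in u+d\mathbb Z,\,s>0}e^{-\beta s}$ in the lattice case. It always lies between two positive constants. If $V=0$, put $\sigma=1$ and
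\[
\bar g_\by(z)=g_\by(z)=\beta e^{-\beta(\mu_n(\by)-z)}\mathds 1(z<\mu_n(\by)).
\]

We need a conditional version of the local limit theorem \cite{stone}.

\begin{lemma}\label{lem:llt}
Under (A1), $\ \sigma\,\E\sup_z|g_\bY(z)-\bar g_\bY(z)|\to0$.
\end{lemma}

\begin{proof}
We may assume $V>0$. Let $\phi_y$ be the characteristic function of $\imath-\mu(y)$ given $Y=y$, and let $\chi(\omega)=\E_Q|\phi_Y(\omega)|^2$. Then $\chi$ is the characteristic function of a variable with variance $2V$, and $\chi(\omega)=1$ for $\omega>0$ exactly when the conditional laws lie on translates of $(2\pi/\omega)\mathbb Z$. Take $\Omega=\pi/d$ in the lattice case, and any fixed $\Omega>0$ otherwise. It follows that $\chi(\omega)\leq e^{-c_\Omega\omega^2}$ on $[-\Omega,\Omega]$ for some $c_\Omega>0$. Define
\[
\Delta_n=\int_{-\Omega\sigma}^{\Omega\sigma}\Big|\prod_{i=1}^n\phi_{Y_i}(u/\sigma)-e^{-u^2/2}\Big|\dd u .
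\]
For each $u$, the integrand tends to zero a.s., by the law of large numbers and Lyapunov's theorem. Its mean is at most $\chi(u/\sigma)^{n/2}+e^{-u^2/2}$. Dominated convergence gives $\E\Delta_n\to0$. Below, $o(1)$ is uniform in $\by$, $s$ and $z$.

In the lattice case, Fourier inversion gives
\[
\frac\sigma d\,\tP(S=s\,|\,\by)=\varphi\Big(\frac{s-\mu_n(\by)}\sigma\Big)+O(\Delta_n)+o(1),\qquad s\in a_n(\by)+d\mathbb Z.
\]
Substituting this in the definition of $g_\by$ and using that $\varphi$ is Lipschitz proves the claim.

In the non-lattice case, let $F$ be continuous and integrable, with Fourier transform supported in $[-\Omega,\Omega]$. Fourier inversion gives
\[
\sigma\,\tE[F(S-z)\,|\,\by]=\varphi\Big(\frac{z-\mu_n(\by)}\sigma\Big)\int F+O(\Delta_n)+o(1),
\]
with constants depending on $F$. An integrable function of bounded variation lies between two such functions whose integrals differ by $O(1/\Omega)$ \cite{vaaler}. Apply this to $\beta e^{-\beta v}\mathds 1(v>0)$, which has integral one. Then let $n\to\infty$, and finally $\Omega\to\infty$.
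\end{proof}

The next lemma supplies the gap to capacity. It is the only place where (A2) is used.

\begin{lemma}\label{lem:gap}
Under (A1) and (A2), $r>0$, and there is a positive integer $C_0$ such that $f(x,y)=\min\{R(x,y)^\beta/\nu(x),C_0\}$ satisfies
\[
\E_Q[f(x,Y)]\leq1,\qquad \tE[1/f]<\infty,\qquad \tE[\ln f]>r .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tilt}, $tr-\ln M$ is the relative entropy of $\tP$ from $P_{XY}$. It is positive because $R$ is not constant, so $r>0$. The first two properties of $f$ follow from the definition of $\nu$ and from $\tE[\nu/R^\beta]\leq\E[\nu(X)]/M=1$.

The tilted channel $\tP(\dd y|x)$ has density $R^t/\nu(x)$ with respect to $W(\dd y|x)$. Hence $\tE\ln(R^\beta/\nu)-r=\tE\ln(R^t/\nu)$ is a conditional relative entropy. It vanishes only if $R^t=\nu(X)$ a.s., which (A2) excludes. By monotone convergence, the strict inequality survives truncation at a large $C_0$.
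\end{proof}

\section{Converse}\label{sec:converse}

To account for integer lengths, define for $p,\lambda\geq0$
\[
\psi_\lambda(p)=\inf_{l\in\mathbb Z}\big(p\,2^{tl}+\lambda2^{-l}\big).
\]
This function is concave and non-decreasing in each of $p$ and $\lambda$. Minimizing over real $l$, and then rounding up, gives
\begin{equation}\label{eq:psi}
c_0\,p^\alpha\lambda^{1-\alpha}\leq\psi_\lambda(p)\leq2^tc_0\,p^\alpha\lambda^{1-\alpha},\qquad c_0=\beta t^{\alpha-1}.
\end{equation}
We will also use
\begin{equation}\label{eq:sup}
\sup_{\lambda>0}\big(B\lambda^{1-\alpha}-\lambda\big)=\frac{((1-\alpha)B)^\beta}{t},\qquad B\geq0.
\end{equation}

\begin{theorem}\label{thm:converse}
For all $n$ and $N$,
\begin{align*}
2^{tL_n^*(t)}&\geq\Lambda_n:=\sup_{\lambda>0}\Big\{\E\int_0^\infty\psi_\lambda(w_\bY(h))\dd h-\lambda\Big\},\\
\varepsilon_n^*(N)&\geq\Xi_n:=\sup_{\lambda>0}\Big\{\E\int_0^\infty\min\{w_\bY(h),\lambda\}\dd h-\lambda N\Big\}.
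\end{align*}
\end{theorem}

\begin{proof}
Let $\psi$ be continuous, concave and non-decreasing, with $\psi(0)=0$. With $\xi$ an independent uniform variable on $(0,1)$, define the randomized rank
\[
U(\bx,\by)=w_\by(R_n(\bx,\by))+\xi\,P_X^{\otimes n}\big(R_n(\bX,\by)=R_n(\bx,\by)\big).
\]
Fix $\by$ and let $\bX\sim P_X^{\otimes n}$. Then $U(\bX,\by)$ is uniform, and the events $\{R_n>h\}$ and $\{U<w_\by(h)\}$ agree a.s. Therefore $\psi(w_\by(h))=\E[\psi'(U)\mathds 1(R_n>h)]$. Integrating over $h$ and over $\by\sim Q^{\otimes n}$ yields
\begin{equation}\label{eq:c1}
\E\int_0^\infty\psi(w_\bY(h))\dd h=\E_{P_{XY}^{\otimes n}}\big[\psi'(U(\bX,\bY))\big].
\end{equation}

Now take any code, and let $p_Z(\mathsf m)$ be the probability of message $\mathsf m$ given $Z$. The pair $(Z,\mathsf m)$ fixes an output $\by$, and $U(\bX,\by)$ is still uniform given $Z$. As $\psi'$ is non-increasing, the integral of $\psi'(U)$ over an event of probability $p$ is at most $\int_0^p\psi'=\psi(p)$. Thus
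\begin{equation}\label{eq:c2}
\E\big[\psi'(U(\bX,\widehat\bY))\big]\leq\E\sum_{\mathsf m}\psi(p_Z(\mathsf m)).
\end{equation}

For an exact code, the right side of \eqref{eq:c1} equals the left side of \eqref{eq:c2}. With $\psi=\psi_\lambda$, the Kraft--McMillan inequality bounds the right side of \eqref{eq:c2} by $\E[2^{t\ell}]+\lambda$. This proves the first claim.

For the second, take $\psi(p)=\min\{p,\lambda\}$. Since $0\leq\psi'\leq1$, the two expectations of $\psi'(U)$ differ by at most the error of the code. The right side of \eqref{eq:c2} is at most $\lambda N$.
\end{proof}

\begin{remark}
By \eqref{eq:psi} and \eqref{eq:sup}, $\frac1t\log\Lambda_n$ is at least
\[
F_n:=\frac1{1-\alpha}\log\E\int_0^\infty w_\bY(h)^\alpha\dd h .
\]
This is an exponential average of the divergences $R_\alpha(P_{\bX|\bY=\by}\|P_\bX)$ of \cite{fanwagner}. We claim no novelty for the bound $L_n^*(t)\geq F_n$; see \cite{fhal}. The second bound of the theorem is a fixed-source form of the meta-converse \cite{cao}.
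\end{remark}

\section{Achievability by Decoding the Layers}\label{sec:sampler}

From now on we assume (A1)--(A3) and take $n$ sufficiently large. With $f$ from Lemma~\ref{lem:gap}, fix constants
\[
r<r_1<r_2<r_3<\tE[\ln f],\qquad \tau>0\ \text{ with }\ (1-2\tau)r_2>r_1 .
\]
Set
\[
m=\lceil(\log n)^{3/4}\rceil,\quad q=2^{\lfloor mr_2\log e\rfloor},\quad b=\Big\lceil\frac{\log n}{\log q}\Big\rceil,\quad n_0=\Big\lfloor\frac n{mb}\Big\rfloor,\quad e_0=\lfloor\tau n_0\rfloor,\quad J=2^{\lceil\log\log n\rceil}.
\]
Then $q=n^{o(1)}$, and $b$ is of order $(\log n)^{1/4}$, so that
\begin{equation}\label{eq:scales}
\frac{n\log m}{m}=o\Big(\frac nb\Big).
\end{equation}

We use the Reed--Solomon code over $\mathbb F_{q^b}$ of length $n_0$ and dimension $n_0-2e_0$. It has $K=q^{b(n_0-2e_0)}\geq e^{nr_1}$ codewords. It can be encoded, and decoded up to $e_0$ errors, with $n_0(\log n_0)^{O(1)}$ field operations \cite{gao}. By re-encoding, the decoder reports success only when a codeword lies within distance $e_0$.

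\emph{The codebooks.} For each $j=1,\ldots,J$, draw an independent base word $\bZ_j\sim Q^{\otimes n}$. Cut its first $mbn_0$ coordinates into $bn_0$ blocks of length $m$. For each block, form a table of $q$ independent, uniformly random permutations of that block, labeled $0,\ldots,q-1$. Given $k\in\{0,\ldots,K-1\}$, read the $k$th Reed--Solomon codeword as $bn_0$ labels. Let $\bY_{j,k}$ consist of the table entries with these labels, followed by the unused coordinates of $\bZ_j$. Each $\bY_{j,k}$ has law $Q^{\otimes n}$ and is a permutation of $\bZ_j$.

\emph{The locator.} Given $\bx$, say that a table entry \emph{passes} if the product of $f(x_i,y_i)$ over its block exceeds $e^{mr_3}$. From each table, take the label of the passing entry if there is exactly one, and a uniformly random label otherwise. For each $j$, apply the Reed--Solomon decoder to the resulting labels. If it succeeds for exactly one $j$, with result $k$, return $(j,k)$. Otherwise return nothing. Generating the tables and running the locator take time $n^{1+o(1)}$.

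\begin{lemma}\label{lem:locator}
The locator has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $\bx$, it returns an index with probability at most $e^{-cn}$.
\item The probability $s(\bx,\by)$ that it returns $(j,k)$ on input $\bx$, given $\bY_{j,k}=\by$, does not depend on $(j,k)$. A coin with this probability can be tossed in time $n^{1+o(1)}$.
\item $\tE[1-s(\bX,\bY)]\leq e^{-cn/b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The entries of a table are exchangeable, and different tables are independent. So for every $\bx$ and $j$, the word given to the decoder is uniform on $\mathbb F_{q^b}^{n_0}$. The probability that some decoder succeeds is at most
\[
J\cdot q^{-2be_0}\cdot2^{n_0}q^{be_0}\leq e^{-cn}.
\]

(ii) Given $\bY_{j,k}=\by$, each table of codebook $j$ contains the corresponding block of $\by$. Its other $q-1$ entries are independent uniform permutations of that block. The other codebooks keep their original law. The locator returns $(j,k)$ exactly when codebook $j$ yields at most $e_0$ wrong symbols and no other codebook decodes. By relabeling, this probability is the same for all $(j,k)$. To toss the coin, generate private tables from this conditional law and run the locator on them.

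(iii) Consider one block, with $(X_i,Y_i)$ i.i.d.\ under $\tP$. By Lemma~\ref{lem:gap} and Chernoff's bound, the true entry fails to pass with probability at most $e^{-cm}$. For a fixed permutation $\pi$, we claim that
\[
\tE\prod_{i=1}^mf(X_i,Y_{\pi(i)})\leq C_0^{\,\mathrm{cyc}(\pi)},
\]
where $\mathrm{cyc}(\pi)$ is the number of cycles. Different cycles are independent. On a cycle $(i_1,\ldots,i_l)$, bound $f(X_{i_l},Y_{i_1})$ by $C_0$. The pair with index $i_l$ then appears only in $f(X_{i_{l-1}},Y_{i_l})$. Since $Y_{i_l}\sim Q$, integrating it out gives at most one. Continuing backward proves the claim.

For uniform $\pi$, the mean of $C_0^{\mathrm{cyc}(\pi)}$ is $\binom{m+C_0-1}{m}\leq(m+1)^{C_0}$. By Markov's inequality, some other entry passes with probability at most $qe^{-mr_3}(m+1)^{C_0}\leq e^{-cm}$. Thus the blocks are decoded wrongly independently, each with probability at most $e^{-cm}$. More than $e_0$ wrong symbols require more than $e_0$ wrong blocks. This has probability at most $2^{bn_0}e^{-cm\tau n_0}\leq e^{-cn/b}$, by \eqref{eq:scales}. The other codebooks are handled by the bound in (i).
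\end{proof}

Outputs that the locator misses will be produced by a cruder code. The next lemma says that this code is cheap on events that are rare under $\tP$.

\begin{lemma}\label{lem:block}
There is an exact prefix code with running time $n^{1+o(1)}$ whose length $\ell_0$ satisfies $\E[\ell_0]\leq nI(X;Y)+o(n)$ and
\begin{equation}\label{eq:block}
\E\big[u(\bX,\widehat\bY)\,2^{t\ell_0}\big]\leq M^ne^{O(n\log m/m)}\big(\tE[u]\big)^\alpha
\end{equation}
for every measurable $u$ with values in $[0,1]$.
\end{lemma}

\begin{proof}
Split the coordinates into $\lceil n/m\rceil$ blocks of length at most $m$. On a block $B$, apply the Poisson functional representation \cite{ligamal} with proposal $\frac12(Q^{\otimes B}+P_Y^{\otimes B})$, and let $R'$ be the resulting likelihood ratio. Then $R'\leq2R_B$ and $R'\leq2R_{0,B}$, where $R_B$ and $R_{0,B}$ are the products of $R$ and $R_0$ over $B$.

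We recall the standard properties of this representation \cite{ligamal,lianantharam,maddison}. Proposals $\bar Y_i$ arrive at the times $T_i$ of a unit-rate Poisson process, and the index $i^*$ minimizing $T_i/R'(\bar Y_i)$ is selected. By the mapping theorem, the selected output has the target law and is independent of the minimum $T^*$, which is standard exponential. Given both, the other points form a Poisson process on $\{T>T^*R'(\bar Y)\}$. So $i^*-1$ is conditionally Poisson with mean at most $T^*R'(\bar Y_{i^*})$.

The search may stop once $T_i$ exceeds $2\prod_{l\in B}\bar R(x_l)$ times the current minimum. It then inspects at most $2\prod_{l\in B}\bar R(x_l)+1$ points on average. By (A3), the mean of this quantity is $n^{o(1)}$.

Send $i^*$ with the Elias code \cite{elias}, using $\ell_B\leq\log i^*+2\log(1+\log i^*)+1$ bits. Since $\E_{P_{XY}}[1/R_{0,B}]\leq1$, Jensen's inequality gives
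\[
\E\log i^*\leq\E\log(1+2R_{0,B})\leq|B|\,I(X;Y)+\log3 .
\]
Hence $\E[\ell_B]\leq|B|I(X;Y)+O(\log m)$, which gives the bound on $\E[\ell_0]$.

Next, $2^{t\ell_B}\leq Cm^{2t}(i^*)^{t+1/m}$. So, given the input and output of the block, the mean of $2^{t\ell_B}$ is at most $Cm^{2t}(1+R_B^{t+1/m})$. By \eqref{eq:tilt}, the left side of \eqref{eq:block} is at most
\[
(Cm^{2t})^{\lceil n/m\rceil}M^n\,\tE\Big[u\prod_B\big(R_B^{-t}+R_B^{1/m}\big)\Big].
\]
Apply H\"older's inequality with exponents $\beta$ and $\beta/t$. In $L^{\beta/t}(\tP)$, the norm of $R_B^{-t}$ is at most one, and that of $R_B^{1/m}$ is $O(1)$ by (A1) and Jensen's inequality. As the blocks are independent, \eqref{eq:block} follows.
\end{proof}

We now describe the sampler. Define the layer functions
\[
\pi_k(v)=\min\{(v/J-k)_+,1\}=\frac1J\int_{Jk}^{J(k+1)}\mathds 1(v>h)\dd h,
\]
and put
\[
A(\bx,\by)=s(\bx,\by)\,\frac{\big(\min\{R_n(\bx,\by),JK\}-J^2\big)_+}{R_n(\bx,\by)}\in[0,1].
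\]
\begin{enumerate}[label=\emph{Step \arabic*.},leftmargin=*]
\item Run the locator on $\bx$. If it returns $(j,k)$ with $k\geq J$, accept with probability $\pi_k(R_n(\bx,\bY_{j,k}))$. On acceptance, the outcome is the index $(j,k)$ and the output is $\bY_{j,k}$.
\item If nothing was accepted, run independent copies of the code of Lemma~\ref{lem:block}. Discard a copy with output $\by$ with probability $A(\bx,\by)$, using the coin of Lemma~\ref{lem:locator}(ii). The output is that of the first copy not discarded. The outcome is a binary string, namely the Elias code of the number of this copy, followed by its message.
\end{enumerate}
In either case the receiver can compute the output from the outcome. Let $\ell_1$ denote the length of the string in Step 2.

\begin{theorem}\label{thm:sampler}
The sampler is exact and has running time $n^{1+o(1)}$. Step 1 accepts with probability at most $e^{-cn}$, and
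\begin{gather}
\Prob\big(\text{the outcome is }(j,k)\,\big|\,Z\big)\leq\frac1J\int_{Jk}^{J(k+1)}w_{\bZ_j}(h)\dd h,\label{eq:index}\\
\E\big[2^{t\ell_1};\,\text{Step 2}\big]\leq M^ne^{-cn/b},\qquad \E\big[\ell_1;\,\text{Step 2}\big]\leq nI(X;Y)+o(n).\label{eq:residual}
\end{gather}
\end{theorem}

\begin{proof}
Fix $\bx$. Each $\bY_{j,k}$ has law $Q^{\otimes n}$. By Lemma~\ref{lem:locator}(ii), the outputs accepted in Step 1 have density
\[
\sum_{j=1}^J\sum_{k=J}^{K-1}\pi_k(R_n(\bx,\by))\,s(\bx,\by)=A(\bx,\by)R_n(\bx,\by)
\]
with respect to $Q^{\otimes n}$. So Step 1 contributes the measure $A(\bx,\by)W^{\otimes n}(\dd\by|\bx)$. Its total mass $\bar A(\bx)$ is at most $e^{-cn}\leq1/2$, by Lemma~\ref{lem:locator}(i).

The $i$th copy in Step 2 is run with probability $(1-\bar A(\bx))\bar A(\bx)^{i-1}$. These probabilities sum to one. Hence Step 2 contributes $(1-A(\bx,\by))W^{\otimes n}(\dd\by|\bx)$, and the sampler is exact. The expected number of copies is one, which gives the running time and the second bound in \eqref{eq:residual}.

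Given $Z$, the outcome $(j,k)$ has probability at most the mean of $\pi_k(R_n(\bX,\bY_{j,k}))$. Since $\bY_{j,k}$ is a permutation of $\bZ_j$, this mean is the right side of \eqref{eq:index}.

Finally, Lemma~\ref{lem:locator}(iii) and Chernoff's bound give
\[
\tE[1-A]\leq\tE[1-s]+\tP(S>nr_1)+\tP(S<nr/2)+J^2e^{-nr/2}\leq e^{-cn/b}.
\]
The $i$th copy is run with probability at most $2^{1-i}$, and its number takes $O(\log(i+1))$ bits. So the first expectation in \eqref{eq:residual} is at most $C$ times the left side of \eqref{eq:block} with $u=1-A$. The claim follows from \eqref{eq:block} and \eqref{eq:scales}.
\end{proof}

\section{Asymptotic Analysis}

It remains to assign messages to the outcomes. By \eqref{eq:residual}, Step 2 will be negligible. By \eqref{eq:index}, the indices of Step 1 are no more likely than the ideal layers that appear in the converse. To encode the indices quickly, we group them and replace $w$ by an explicit approximation.

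For integers $J\leq u<2J$ and $0\leq i<\log(K/J)$, the \emph{group} $(j,u,i)$ consists of the indices $(j,k)$ with $u2^i\leq k<(u+1)2^i$. There are $O(nJ^2)$ groups. The corresponding intervals $[Ju2^i,J(u+1)2^i)$ partition $[J^2,JK)$. For $h$ in one of them, with left endpoint $h_-$, define
\[
\hat w_\by(h)=\alpha M^nh_-^{-\beta}\big(\bar g_\by(\ln h_-)+n^{-2\beta}\big).
\]
Let $\hat w_\by=0$ outside $[J^2,JK)$. Both parties can compute $\hat w_{\bZ_j}$ on all groups in time $n^{1+o(1)}$.

Define $\hat g_\by$ from $\hat w_\by$ as in \eqref{eq:wg}. On $\mathcal I=[\ln J^2,\ln JK)$, which has length $O(n)$, we have
\[
\hat g_\by(z)=e^{\beta(z-z_-)}\big(\bar g_\by(z_-)+n^{-2\beta}\big),\qquad z_-=\ln h_-,\quad 0\leq z-z_-\leq1/J.
\]
In particular,
\begin{equation}\label{eq:envelope}
\sigma\hat g_\by(z)\leq Ce^{-|z-\mu_n(\by)|/\sigma}+C\sigma n^{-2\beta}.
\end{equation}
Put $\Gamma=(\alpha M^n)^\alpha\sigma^{1-\alpha}$, so that $\Gamma^\beta=\alpha M^n\sigma^t$.

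\begin{lemma}\label{lem:design}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item $\int\hat w_\by^\alpha\dd h\leq C\Gamma$ for every $\by$, and $\E\int\hat w_\bY^\alpha\dd h\geq c\Gamma$.
\item $\sigma\,\E\sup_z\int_{[z,z+1]\cap\mathcal I}|g_\bY-\hat g_\bY|\to0$.
\item $\E\int_{J^2}^{JK}|w_\bY-\hat w_\bY|\,\hat w_\bY^{\alpha-1}\dd h=o(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:envelope},
\begin{equation}\label{eq:power}
\int_{\mathcal I}(\sigma\hat g_\by)^\gamma\dd z\leq C\sigma\qquad\text{for }\gamma\in\{\alpha/2,\alpha\}.
\end{equation}
Since $\int\hat w_\by^\alpha\dd h=(\alpha M^n)^\alpha\int\hat g_\by^\alpha\dd z$, the upper bound follows. With probability tending to one, $|\mu_n(\bY)-nr|\leq n^{2/3}$. In that case $[\mu_n-\sigma,\mu_n)\subset\mathcal I$, and $\sigma\hat g_\bY\geq c$ on this interval. This gives the lower bound.

(ii) The function $\sigma\bar g_\by$ is bounded. It has $O(1)$ jumps in any unit interval and Lipschitz constant $O(1)$ between them. So the integral of $\sigma|\bar g_\by-\hat g_\by|$ over a unit interval in $\mathcal I$ is $O(1/J)$. Now apply Lemma~\ref{lem:llt}.

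(iii) The expression equals $\Gamma\,\E\int_{\mathcal I}|g_\bY-\hat g_\bY|(\sigma\hat g_\bY)^{\alpha-1}\dd z$. We first show that $\E\int_{\mathcal I}|g_\bY-\hat g_\bY|\to0$. For fixed $D$, the range $|z-\mu_n|\leq D\sigma$ contributes $o(1)$ by (ii). The remaining range contributes $O(D^{-2})+o(1)$, by Chebyshev's inequality and \eqref{eq:envelope}. Letting $D\to\infty$ gives the claim.

By H\"older's inequality with exponent $(1-\alpha/2)/(1-\alpha)>1$, it now suffices to prove
\[
\E\int_{\mathcal I}(g_\bY+\hat g_\bY)(\sigma\hat g_\bY)^{\alpha/2-1}\dd z=O(1).
\]
The part with $\hat g_\bY$ is bounded by \eqref{eq:power}. If $V=0$, then $g_\bY\leq\hat g_\bY$ on $\mathcal I$ because $w_\bY$ is non-increasing, and we are done.

If $V>0$, let $\zeta=(|G-\mu_n(\bY)|+1)/\sigma$. On $\{G\in\mathcal I\}$,
\[
\sigma\hat g_\bY(G)\geq c\exp\big(-\tfrac12\min\{\zeta,\log n\}^2\big),
\]
where the term $n^{-2\beta}$ covers the case $\zeta>\log n$. Under $\tP$, the variable $S-\mu_n(\bY)$ is a sum of $n$ i.i.d.\ centered terms with variance $V$ and finite exponential moments. Chernoff's bound therefore gives $\tP(\zeta>v)\leq Ce^{-v^2/2}$ for $0\leq v\leq\log n$. So the part with $g_\bY$ is at most $C+C\int_0^\infty ve^{-\alpha v^2/4}\dd v$.
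\end{proof}

We also need to know that the $J$ base words are representative.

\begin{lemma}\label{lem:lln}
Suppose that, for each $\by$, the function $\Psi_\by$ is concave on $[0,\lambda_0]$, non-decreasing, and satisfies $0\leq\Psi_\by(\lambda)\leq B(\lambda/\lambda_0)^{1-\alpha}$. Then
\[
\E\sup_{0\leq\lambda\leq\lambda_0}\Big|\frac1J\sum_{j=1}^J\Psi_{\bZ_j}(\lambda)-\E\Psi_\bY(\lambda)\Big|=o(B).
\]
\end{lemma}

\begin{proof}
By concavity, $|\Psi_\by(\lambda)-\Psi_\by(\lambda')|\leq\Psi_\by(|\lambda-\lambda'|)$. Using a grid of $D$ equally spaced points, the expectation is at most $DB/\sqrt J+2BD^{\alpha-1}$. Take $D=\lceil J^{1/4}\rceil$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:campbell}
Fix $t>0$ and assume (A1)--(A3). There are exact prefix codes with running time $n^{1+o(1)}$, expected length $nI(X;Y)+o(n)$, and Campbell cost
\[
L_n(t)=L_n^*(t)+o(1).
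\]
Moreover, $L_n^*(t)=\frac1t\log\Lambda_n+o(1)=nI_{1+t}+\frac12\mathds 1(V>0)\log n+O(1)$. If $V>0$ and the channel is non-lattice, then
\begin{equation}\label{eq:main}
L_n^*(t)=nI_{1+t}+\frac12\log(2\pi nV)+c(t)+o(1),
\end{equation}
where
\[
c(t)=\frac{t-1}{2t}\log(1+t)+\frac1t\log\frac{2^t-1}{t\ln2}-\log(2\ln2).
\]
\end{theorem}

\begin{proof}
We use the sampler of Theorem~\ref{thm:sampler}. An index in the group $\gamma=(j,u,i)$ is sent as a codeword of length $l_\gamma$ for the group, followed by the last $i$ bits of $k$. A string from Step 2 is sent after an escape word of length $\log J$. A prefix code of this form exists if $\sum_\gamma2^{-l_\gamma}\leq1-1/J$.

\emph{Choice of lengths.} Let $p_\gamma$ and $v_\gamma$ be the integrals of $2^{ti}w_{\bZ_j}/J$ and $2^{ti}\hat w_{\bZ_j}/J$ over the interval of $\gamma$. By \eqref{eq:index}, given $Z$, Step 1 contributes at most $\sum_\gamma p_\gamma2^{tl_\gamma}$ to the mean of $2^{t\ell}$. We have $v_\gamma=2^{\beta i}\hat w_{\bZ_j}(Ju2^i)$, and $\psi_\lambda(2^{\beta i}p)=2^i\psi_\lambda(p)$ for every $p$. Hence
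\begin{equation}\label{eq:sums}
\sum_\gamma\psi_\lambda(v_\gamma)=\frac1J\sum_j\int\psi_\lambda(\hat w_{\bZ_j})\dd h,\qquad \Sigma:=\sum_\gamma v_\gamma^\alpha=\frac1J\sum_j\int\hat w_{\bZ_j}^\alpha\dd h .
\end{equation}
By Lemma~\ref{lem:design}(i), $\Sigma\leq C\Gamma$ and $\max_\gamma v_\gamma^\alpha\leq C\Gamma/J$.

Let $c_1=2(2^t-1)$ and $\lambda=c_12^{\beta\rho}$. Comparing consecutive integers shows that $l=\lceil\rho-\alpha\log v\rceil$ attains $\psi_\lambda(v)$. When $\rho-\alpha\log v$ is an integer, $l+1$ attains it too. As in the generalized Shannon code \cite{drmota}, we tune $\rho$ to the Kraft inequality. Start with these lengths at $\rho=\log\Sigma-1$, where the Kraft sum exceeds one. Increase $\rho$, incrementing the lengths one at a time as ties are reached. Stop as soon as the Kraft sum is at most $1-1/J$. This happens by $\rho=\log\Sigma+1$.

At that point, all $l_\gamma$ attain $\psi_\lambda(v_\gamma)$ for one $\lambda\leq C\Sigma^\beta$, and
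\[
2^{tl_\gamma}\leq C\Sigma^tv_\gamma^{\alpha-1}.
\]
The last increment lowered the Kraft sum by at most $2\max_\gamma v_\gamma^\alpha/\Sigma$. Therefore
\begin{equation}\label{eq:lagr}
\sum_\gamma v_\gamma2^{tl_\gamma}=\sum_\gamma\psi_\lambda(v_\gamma)-\lambda\sum_\gamma2^{-l_\gamma}\leq\sum_\gamma\psi_\lambda(v_\gamma)-\lambda+\frac{C\Gamma^\beta}{J}.
\end{equation}
The term $n^{-2\beta}$ in $\hat w$ ensures that $l_\gamma=O(\log n)$. So the lengths and the code are found by sorting, in time $n^{1+o(1)}$. Messages from Step 1 have $O(n)$ bits and are exponentially rare. The expected length thus follows from \eqref{eq:residual} and the standard lower bound $nI(X;Y)$.

\emph{Optimality.} Define
\[
\widehat\Lambda_n=\sup_{\lambda>0}\Big\{\E\int\psi_\lambda(\hat w_\bY)\dd h-\lambda\Big\}.
\]
By \eqref{eq:psi}, \eqref{eq:sup} and Lemma~\ref{lem:design}(i), $c\Gamma^\beta\leq\widehat\Lambda_n\leq C\Gamma^\beta$, and only $\lambda\leq C\Gamma^\beta$ matters in the supremum. By \eqref{eq:sums} and Lemma~\ref{lem:lln}, the mean of \eqref{eq:lagr} is at most $\widehat\Lambda_n+o(\Gamma^\beta)$.

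Replacing $v_\gamma$ by $p_\gamma$ adds at most
\[
C\Gamma^t\,\E\sum_\gamma|p_\gamma-v_\gamma|v_\gamma^{\alpha-1}\leq C\Gamma^t\,\E\int_{J^2}^{JK}|w_\bY-\hat w_\bY|\hat w_\bY^{\alpha-1}\dd h=o(\Gamma^\beta),
\]
by Lemma~\ref{lem:design}(iii). Step 2 adds at most $J^tM^ne^{-cn/b}=o(\Gamma^\beta)$.

Finally, concavity gives $\psi_\lambda(w)\geq\min\{w/\hat w,1\}\,\psi_\lambda(\hat w)$ for $\hat w>0$. By \eqref{eq:psi}, this implies
\[
\psi_\lambda(\hat w)\leq\psi_\lambda(w)+C\lambda^{1-\alpha}|w-\hat w|\hat w^{\alpha-1}.
\]
So $\widehat\Lambda_n\leq\Lambda_n+o(\Gamma^\beta)$, again by Lemma~\ref{lem:design}(iii). Together with Theorem~\ref{thm:converse},
\[
\Lambda_n\leq2^{tL_n^*(t)}\leq2^{tL_n(t)}\leq\widehat\Lambda_n+o(\Gamma^\beta)\leq\Lambda_n+o(\Gamma^\beta).
\]
Hence all these quantities equal $(1+o(1))\widehat\Lambda_n$, which is of order $M^n\sigma^t$. This proves every claim except \eqref{eq:main}.

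\emph{The constant term.} Let $\vartheta\in[0,1)$ be the amount by which $\rho-\alpha\log p$ is rounded up. Then
\[
\psi_\lambda(p)=p^\alpha(\lambda/c_1)^{1-\alpha}\big(2^{t\vartheta}+c_12^{-\vartheta}\big).
\]
The last factor is a continuous periodic function of $\rho-\alpha\log p$, with mean $\beta c_1/(2t\ln2)$.

In the non-lattice case, suppose that $|\mu_n-nr|\leq n^{2/3}$. For fixed $D$ and $|z-\mu_n|\leq D\sigma$, we have $\hat g_\by(z)=(1+o(1))\sigma^{-1}\varphi((z-\mu_n)/\sigma)$. Also,
\[
-\alpha\log\hat w_\by(e^z)=z\log e-\alpha\log\hat g_\by(z)+\text{const}.
\]
Over one period in $z$, the function $\hat g_\by$ changes by a factor $1+o(1)$. So the periodic factor may be replaced by its mean. By \eqref{eq:envelope}, the other values of $z$ are negligible as $D\to\infty$. Using $\int\varphi^\alpha=\alpha^{-1/2}(2\pi)^{(1-\alpha)/2}$, we obtain, uniformly in $\lambda$,
\[
\E\int\psi_\lambda(\hat w_\bY)\dd h=(1+o(1))\,\frac{\beta c_1^\alpha}{2t\ln2}\,\alpha^{-1/2}(2\pi)^{(1-\alpha)/2}\,\Gamma\lambda^{1-\alpha}.
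\]
By \eqref{eq:sup},
\[
\widehat\Lambda_n=(1+o(1))\,\frac{c_1}{t(2\ln2)^\beta}\,\alpha^{1-\beta/2}(2\pi\sigma^2)^{t/2}M^n .
\]
Taking $\frac1t\log$ gives \eqref{eq:main}.
\end{proof}

\begin{remark}
The last two terms of $c(t)$ come from the integer lengths. If real lengths satisfying the Kraft inequality are allowed, the same proof applies with $\psi_\lambda(p)=c_0p^\alpha\lambda^{1-\alpha}$, and the optimum is $F_n+o(1)$. In this sense, the converse based on the R\'enyi channel simulation divergence is asymptotically exact.
\end{remark}

\begin{remark}\label{rem:gauss}
Let $X\sim\mathcal N(0,s)$ and let $Y-X$ be independent standard normal noise. Then $Q=\mathcal N(0,1+\beta s)$, and $\imath$ is a quadratic form, so (A1) holds. Assumption (A2) holds because $R>0$. Since $\sup_yR(x,y)=Ce^{x^2/(2\beta s)}$ and $\beta>1$, (A3) holds. The channel is non-lattice, and a Gaussian calculation gives $I_\beta=\frac12\log(1+\beta s)$ and $V=s(s+2)/(2(1+\beta s)^2)$. Hence
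\[
L_n^*(t)=\frac n2\log\big(1+(1+t)s\big)+\frac12\log\frac{\pi ns(s+2)}{(1+(1+t)s)^2}+c(t)+o(1),
\]
and this cost is attained with exactly Gaussian noise in time $n^{1+o(1)}$.
\end{remark}

We turn to fixed-length codes. Here $t$ serves to parametrize the rate $r$, in nats. For finite alphabets, $r$ is continuous in $t$ and tends to the mutual information as $t\downarrow0$. As $t$ varies, it takes every value between the mutual information and $\ln\sum_y\max_xW(y|x)$, with the maximum over the support of $P_X$. For the Gaussian channel, it takes every value above the mutual information.

\begin{theorem}\label{thm:fixed}
Assume (A1)--(A3) and $V>0$, and let $N=N_n$ satisfy $\ln N=nr+O(1)$. There are codes with $N$ messages, running time $n^{1+o(1)}$, and error $(1+o(1))\varepsilon_n^*(N)$. Moreover, $\varepsilon_n^*(N)=(1+o(1))\Xi_n$. If the channel is non-lattice, then
\[
\varepsilon_n^*(N)=(1+o(1))\,\frac{2^{ntI_{1+t}}N^{-t}}{t(1+t)\sqrt{2\pi nV}}\Big(1+\frac{V'}{(1+t)V}\Big)^{-(1+t)/2}.
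\]
\end{theorem}

\begin{proof}
Put $\Theta=M^nN^{-t}/\sigma$. Constants in this proof may depend on the bound on $|\ln N-nr|$. By \eqref{eq:wg}, Lemma~\ref{lem:llt} and Chebyshev's inequality, $w_\bY(4N)\geq c\Theta/N$ with probability at least $1/2$. Taking $\lambda=c\Theta/N$ in the definition of $\Xi_n$ gives $\Xi_n\geq2N\lambda-N\lambda=c\Theta$.

By \eqref{eq:envelope}, $\hat w_\by(h)\leq C(\Theta/N)(h/N)^{-\beta}$. Consequently,
\begin{equation}\label{eq:minbound}
\int\min\{\hat w_\by,\lambda\}\dd h\leq C\Theta\,(\lambda N/\Theta)^{1-\alpha}.
\end{equation}
Let $\widehat\Xi_n$ be defined as $\Xi_n$, with $\hat w$ in place of $w$. By \eqref{eq:minbound}, only $\lambda\leq C\Theta/N$ matters in its supremum.

Fix $\eta\in(0,1/8)$, and let $h_0\in[\eta N/2,\eta N]$ be an endpoint of a group interval. By \eqref{eq:wg} and Lemma~\ref{lem:design}(ii),
\begin{equation}\label{eq:tailerr}
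\E\int_{h_0}^{JK}|w_\bY-\hat w_\bY|\dd h=\alpha M^n\,\E\int_{\ln h_0}^{\ln JK}e^{-tz}|g_\bY-\hat g_\bY|\dd z=o(\Theta).
\end{equation}
The range $h<h_0$ contributes at most $\lambda\eta N$ to the integral in $\widehat\Xi_n$. Hence $\widehat\Xi_n\leq\Xi_n+C\eta\Theta+o(\Theta)$.

Run the sampler of Theorem~\ref{thm:sampler}, and give a message to each of the following outcomes:
\begin{itemize}
\item the strings from Step 2 of length at most $\log(\eta N)$, which use at most $\eta N$ messages after padding;
\item the indices $(j,k)$ with $Jk<h_0$, of which there are at most $\eta N$;
\item the $N'=\lfloor(1-2\eta)N\rfloor$ other indices with the largest values of $\hat w_{\bZ_j}(Jk)$, taken group by group.
\end{itemize}
The last item involves only $O(J^2/\eta)$ groups, so messages can be numbered in time $n^{1+o(1)}$. If the outcome has no message, send an arbitrary one. The sampler is exact, so the error is at most the probability of this event.

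By Markov's inequality and \eqref{eq:residual}, Step 2 contributes at most $(\eta N)^{-t}M^ne^{-cn/b}=o(\Theta)$. For Step 1, let $\lambda$ be the smallest value of $\hat w$ among the $N'$ chosen indices. The bound on $\hat w$ and $N'\geq N/2$ give $\lambda\leq C\Theta/N$. The sum of $\hat w_{\bZ_j}(Jk)$ over the indices without a message equals
\[
\frac1J\sum_j\int_{h_0}^{JK}\min\{\hat w_{\bZ_j},\lambda\}\dd h-\lambda N'.
\]
By Lemma~\ref{lem:lln} and \eqref{eq:minbound}, its mean is at most $\widehat\Xi_n+C\eta\Theta+o(\Theta)$. By \eqref{eq:index} and \eqref{eq:tailerr}, the same bound holds for the true probability of these indices. Thus
\[
\Xi_n\leq\varepsilon_n^*(N)\leq\text{error}\leq\widehat\Xi_n+C\eta\Theta+o(\Theta)\leq\Xi_n+C\eta\Theta+o(\Theta),
\]
with $C$ independent of $\eta$. Letting $\eta\to0$ sufficiently slowly proves the first two claims, and also $\Xi_n=\widehat\Xi_n+o(\Theta)$.

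In the non-lattice case, $\zeta_n=(\mu_n(\bY)-nr)/\sigma$ converges in law to $\zeta\sim\mathcal N(0,V'/V)$. For $u$ in compact subsets of $(0,\infty)$, we have $\hat w_\bY(Nu)=(\Theta/N)\,\alpha u^{-\beta}(\varphi(\zeta_n)+o(1))$. Also, $\int_0^\infty\min\{Bu^{-\beta},\lambda\}\dd u=(\beta/t)B^\alpha\lambda^{1-\alpha}$. Dominated convergence, which is uniform for bounded $\lambda N/\Theta$, and \eqref{eq:sup} now give
\[
\frac{\widehat\Xi_n}{\Theta}\to\frac1t\Big(\E\big[(\alpha\varphi(\zeta))^\alpha\big]\Big)^\beta=\frac{\alpha}{t\sqrt{2\pi}}\Big(1+\frac{\alpha V'}{V}\Big)^{-\beta/2}.
\]
This is the stated formula.
\end{proof}

\begin{remark}
The method needs the gap in Lemma~\ref{lem:gap} to be positive, and this marks its limits. The gap vanishes when (A2) fails, as for the noisy typewriter with uniform input. It also vanishes as $t\downarrow0$. So our results do not give an efficient code with bounded redundancy for the expected length, whose optimal redundancy is $\frac12\log n$ to leading order for non-singular channels \cite{sriramu}. In both cases the relevant layers must cover the typical inputs rather than be packed sparsely among them. Our guarantees are also asymptotic, and we have not tried to make the construction practical at moderate $n$.
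\end{remark}

\begin{thebibliography}{99}

\bibitem{bennett} C.~H. Bennett, P.~W. Shor, J.~A. Smolin, and A.~V. Thapliyal, ``Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~10, pp.~2637--2655, 2002.

\bibitem{harsha} P.~Harsha, R.~Jain, D.~McAllester, and J.~Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, pp.~438--449, 2010.

\bibitem{ligamal} C.~T. Li and A.~El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, pp.~6967--6978, 2018.

\bibitem{limono} C.~T. Li, ``Channel simulation: Theory and applications to lossy compression and differential privacy,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~21, no.~6, pp.~847--1106, 2024.

\bibitem{survey} G.~Flamich and D.~G\"und\"uz, ``Data compression with stochastic codes,'' arXiv:2602.07635, 2026.

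\bibitem{fhal} G.~Flamich, S.~Hill, F.~Alajaji, and T.~Linder, ``Functional information, optimal channel simulation and lossy source coding,'' arXiv:2611.20279, 2026.

\bibitem{liconst} C.~T. Li, ``The optimal constant for one-shot channel simulation and strong functional representation lemma,'' arXiv:2611.13397, 2026.

\bibitem{polarsim} S.~M. Sriramu, R.~Barsz, E.~Polito, and A.~B. Wagner, ``Fast channel simulation via error-correcting codes,'' in \emph{Adv. Neural Inf. Process. Syst.}, vol.~37, 2024.

\bibitem{zhaoli} J.~Zhao and C.~T. Li, ``Rejection-sampled linear codes for lossy compression and channel simulation,'' arXiv:2506.09239, 2025.

\bibitem{campbell} L.~L. Campbell, ``A coding theorem and R\'enyi's entropy,'' \emph{Inf. Control}, vol.~8, no.~4, pp.~423--429, 1965.

\bibitem{humblet} P.~A. Humblet, ``Generalization of Huffman coding to minimize the probability of buffer overflow,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~2, pp.~230--232, 1981.

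\bibitem{hill} S.~Hill, F.~Alajaji, and T.~Linder, ``Communication complexity of exact sampling under R\'enyi information,'' arXiv:2506.12219, 2025.

\bibitem{fanwagner} Y.~Fan and A.~B. Wagner, ``Exact sampling under Campbell cost via R\'enyi channel simulation divergence,'' arXiv preprint, Oct. 2026.

\bibitem{sibson} R.~Sibson, ``Information radius,'' \emph{Z. Wahrscheinlichkeitstheorie verw. Geb.}, vol.~14, pp.~149--160, 1969.

\bibitem{devroye} L.~Devroye, \emph{Non-Uniform Random Variate Generation}. Springer, 1986.

\bibitem{goc} D.~Goc and G.~Flamich, ``On channel simulation with causal rejection samplers,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2024.

\bibitem{rowan1} J.~Rowan, B.~Phan, and A.~J. Khisti, ``Scalable discrete-to-continuous channel simulation for compression and privacy,'' arXiv:2609.12067, 2026.

\bibitem{rowan2} J.~Rowan and A.~J. Khisti, ``Polar-coded importance sampling for scalable approximate channel simulation,'' arXiv:2612.18863, 2026.

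\bibitem{cao} M.~X. Cao, N.~Ramakrishnan, M.~Berta, and M.~Tomamichel, ``Channel simulation: Finite blocklengths and broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~10, 2024.

\bibitem{lungu} V.~Lungu, A.~B. Wagner, and I.~Kontoyiannis, ``Fine asymptotics for approximate simulation of symmetric channels,'' arXiv:2610.15877, 2026.

\bibitem{oufkir} A.~Oufkir, M.~X. Cao, H.-C. Cheng, and M.~Berta, ``Exponents for shared randomness-assisted channel simulation,'' arXiv:2410.07051, 2024.

\bibitem{liliyu} S.-B. Li, K.~Li, and L.~Yu, ``Large deviation analysis for the reverse Shannon theorem,'' arXiv:2410.07984, 2024.

\bibitem{forney} G.~D. Forney, Jr., \emph{Concatenated Codes}. MIT Press, 1966.

\bibitem{stone} C.~Stone, ``A local limit theorem for nonlattice multi-dimensional distribution functions,'' \emph{Ann. Math. Statist.}, vol.~36, no.~2, pp.~546--551, 1965.

\bibitem{vaaler} J.~D. Vaaler, ``Some extremal functions in Fourier analysis,'' \emph{Bull. Amer. Math. Soc.}, vol.~12, no.~2, pp.~183--216, 1985.

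\bibitem{gao} S.~Gao, ``A new algorithm for decoding Reed--Solomon codes,'' in \emph{Communications, Information and Network Security}. Kluwer, 2003, pp.~55--68.

\bibitem{lianantharam} C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~5, pp.~2624--2651, 2021.

\bibitem{maddison} C.~J. Maddison, ``A Poisson process model for Monte Carlo,'' in \emph{Perturbations, Optimization, and Statistics}. MIT Press, 2016.

\bibitem{elias} P.~Elias, ``Universal codeword sets and representations of the integers,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp.~194--203, 1975.

\bibitem{drmota} M.~Drmota and W.~Szpankowski, ``Precise minimax redundancy and regret,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, pp.~2686--2707, 2004.

\bibitem{sriramu} S.~M. Sriramu and A.~B. Wagner, ``Optimal redundancy in exact channel synthesis,'' arXiv:2401.16707, 2024.

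\end{thebibliography}

\end{document}
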